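\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\II{\mathcal{I}}
\def\KK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\SS{\mathcal{S}}
\def\XX{\mathcal{X}}
\def\Fun{\mathsf{Fun}}
\def\End{\mathsf{End}}
\def\Id{\mathsf{Id}}
\def\id{\mathsf{id}}
\def\map{\mathsf{map}}
\def\mon{\mathsf{mon}}
\def\Tot{\mathsf{Tot}}
\def\Kan{\mathsf{Kan}}
\def\Spc{\mathsf{Spc}}
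\def\Ner{\mathrm{N}}
\def\op{\mathrm{op}}
\def\one{\mathbf{1}}
\def\Dmax{\Delta_{\mathrm{max}}}
\def\Ra{R_{\mathsf{a}}}

\begin{document}

\title[Monad completion as a codensity $\infty$-monad]{A short proof that
monad completion is a codensity $\infty$-monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dror Farjoun and Ivanov proved that the completion of a monad $\mathcal M$ on an
$\infty$-category is the codensity monad of the full subcategory of objects that
can be made into $\mathcal M$-algebras. We give a short proof, which needs
neither a cofinality argument nor the $\infty$-category of algebras. Each
positive power of the monad is a retract of a right Kan extension from this
subcategory, so it is such an extension itself, and this property passes to the
totalization. We deduce their description of the Bousfield-Kan $R$-completion.
We also prove directly that a codensity monad has an essentially unique monad
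structure and is a terminal monad.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Main results}

Let $\MM$ be an $\infty$-monad on an $\infty$-category $\CC$, with underlying
functor $M$ and unit $\eta$. The powers $M,M^2,M^3,\dots$ form a cosimplicial
functor, whose totalization $\widehat\MM$ is called the $\MM$-completion. A full
subcategory $\DD\subseteq\CC$ gives rise to an endofunctor in a different way:
its codensity $\infty$-monad $T_\DD$ is obtained by right Kan extending the
inclusion of $\DD$ to $\CC$. The main theorem of Dror Farjoun and Ivanov
\cite[\S 7.3]{FI25} compares the two constructions. The purpose of this paper is
to give it a short proof.

\begin{theorem*}[Th.~\ref{th:main}, Cor.~\ref{cor:algebras}]
Suppose that $\CC$ has totalizations. Let $\DD\subseteq\CC$ be a full subcategory
that contains all objects $M(c)$ and consists of retracts of such objects, for
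example the subcategory of objects admitting an $\MM$-algebra structure. Then
$T_\DD$ exists, and $T_\DD\simeq\widehat\MM$ as coaugmented functors.
\end{theorem*}

The proof rests on one observation (Lemma~\ref{lem:retract}): if $F\eta:F\to FM$
has a left inverse, then $F$ is a right Kan extension of $F|_\DD$. One unit law
of the monad says that this applies to $F=M^{n+1}$. Limits of right Kan
extensions are right Kan extensions, so $\widehat\MM$ is one too. The splitting
of the resolution of $M(c)$ then identifies $\widehat\MM|_\DD$ with the inclusion.

For a nonzero commutative ring $R$, let $\KK(R)$ consist of the empty space and
the spaces equivalent to $\prod_{n\geq0}K(A_n,n)$ for some $R$-modules $A_n$. The
theorem has the following special case.

\begin{theorem*}[Th.~\ref{th:BK}]
As a coaugmented functor on spaces, the Bousfield-Kan completion $R_\infty$ is
equivalent to $T_{\KK(R)}$.
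\end{theorem*}

Call a coaugmented functor $\Id\to F$ \emph{$\DD$-preserving} if $d\to F(d)$ is an
equivalence for all $d\in\DD$. We also reprove the universal properties found in
\cite{FI25}. They apply in particular to $\widehat\MM$ and $R_\infty$, but they
are not needed for the two theorems above.

\begin{theorem*}[Prop.~\ref{prop:terminal}, Cor.~\ref{cor:terminal}]
Let $\DD\subseteq\CC$ be any full subcategory for which $T_\DD$ exists.
\begin{itemize}
\item[(a)] $T_\DD$ is terminal among $\DD$-preserving coaugmented functors.
\item[(b)] The $\infty$-monad structures extending its coaugmentation form a
contractible space, and each makes $T_\DD$ terminal among $\DD$-preserving
$\infty$-monads.
\end{itemize}
\end{theorem*}

\subsection{Earlier work}

The proof in \cite{FI25} follows an idea of Bousfield and Kan
\cite[\S XI.10]{BK} and shows that the resolution $\Ner(\Delta)\to\DD_{c/}$ is
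left cofinal. For this it uses Quillen's Theorem~A, functorial models of slice
categories built from twisted arrows, and a system of compatible natural
transformations between them \cite[\S 6, \S 7.2]{FI25}. Another possible route to
cofinality is to realize $\MM$ by an adjunction \cite{RV} and to split the
resolution among algebras; it needs the $\infty$-category of algebras as well as
Theorem~A. We neither use nor prove the cofinality statement. Its place is taken
by one commutative square in a homotopy category.

The argument closest to ours is the one for ordinary categories in
\cite[\S 3]{FI23}. There $\widehat\MM$ is Fakir's equalizer of
$M\rightrightarrows M^2$ \cite{Fakir}, and it is compared with the terminal monad
by means of the maps $F\to FM\cong M$, defined for functors $F$ preserving the
image of $M$. Lemma~\ref{lem:retract} uses the same device of precomposing with
$\eta$, but applies it to the unit of the Kan extension. The splitting step is
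classical and appears in both \cite{FI23} and \cite{FI25}. These papers also
mention related $\infty$-categorical work of Kapon and Ragimov, which we have not
seen.

For the universal properties in ordinary categories, see \cite{Leinster,FI23}.
An $A_\infty$-monad structure on $R_\infty$ was constructed by Bauer and Libman
\cite{BL}. In Section~\ref{sec:terminal} we take from \cite{RV,FI25} the idea of
building a monad cell by cell, using the freeness of $\Ner(\Delta_+)$. A retract
argument replaces the theory of anodyne maps of simplicial monoids developed in
\cite[\S 2]{FI25}. No result of \cite{FI23} or \cite{FI25} is assumed.

\subsection{Conventions}

We work with quasi-categories and use the definitions of \cite{FI25}. Retracts,
left inverses and commutative squares in an $\infty$-category are understood in
its homotopy category. We write $\End(\CC)=\Fun(\CC,\CC)$; composition makes it a
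simplicial monoid. Coaugmented functors form the fat slice $\End(\CC)^{\Id/}$. The
category $\Delta_+$ of ordinals $[n]$, $n\geq-1$, is strict monoidal under the join
$\star$, with unit $[-1]=\emptyset$. Its subcategory $\Dmax$ consists of the
nonempty ordinals and the maps that preserve the largest element.

\section{\bf Codensity \texorpdfstring{$\infty$}{infinity}-monads}
\label{sec:codensity}

In this section $\DD$ is a full subcategory of an $\infty$-category $\CC$, with
inclusion $\iota$. We recall the formal properties of right Kan extensions, prove
a criterion for recognizing them (Lemma~\ref{lem:retract}), and define $T_\DD$.

\subsection{Right Kan extensions}

Borrowing a term from \cite{Dona}, we call a functor $F:\CC\to\XX$
\emph{$\DD$-determined} if it is a right Kan extension of $F|_\DD$ in the pointwise
sense of \cite[Def.~4.3.2.2]{HTT}. This means that, for every $c\in\CC$, the
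tautological cone exhibits $F(c)$ as the limit of $F(d)$ over
$(c\to d)\in\DD_{c/}$.

We do not assume that $\CC$ has these limits. Instead, choose a universe in which
$\CC$ is small, and let $y:\CC\to\XX$ be the Yoneda embedding into presheaves of
spaces in this universe. We use two standard facts.
\begin{itemize}
\item $\XX$ is complete, and $y$ is fully faithful and preserves limits
\cite[Cor.~5.1.2.4, Prop.~5.1.3.1, Prop.~5.1.3.2]{HTT}. Hence $y$ also reflects
limits, and $F:\CC\to\CC$ is $\DD$-determined if and only if $yF$ is.
\item The restriction $\Fun(\CC,\XX)\to\Fun(\DD,\XX)$ has a fully faithful right
adjoint, whose essential image consists of the $\DD$-determined functors
\cite[Prop.~4.3.2.15, Prop.~4.3.2.17]{HTT}.
\end{itemize}
Denote the unit of this adjunction by $u_G:G\to LG$. Then $LG$ is
$\DD$-determined, $u_G$ is an equivalence on objects of $\DD$, and $G$ is
$\DD$-determined exactly when $u_G$ is an equivalence.

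The essential image of a fully faithful right adjoint is closed under retracts
and limits. Applying this to the functors $yF$, we obtain:
\begin{equation}\label{eq:closure}
\parbox{0.8\textwidth}{\emph{retracts and objectwise limits of $\DD$-determined
functors, with values in $\XX$ or in $\CC$, are $\DD$-determined.}}
\end{equation}
The adjunction and the full faithfulness of $y$ also show that, for
$F,T\in\End(\CC)$ with $T$ $\DD$-determined, restriction is an equivalence
\begin{equation}\label{eq:restriction}
\map(F,T)\xrightarrow{\ \simeq\ }\map(F|_\DD,T|_\DD).
\end{equation}

\subsection{The retract lemma}

\begin{lemma}\label{lem:retract}
Let $M:\CC\to\CC$ be a functor with values in $\DD$, and let $\eta:\Id\to M$ be a
natural transformation. If $F$ is an endofunctor of $\CC$ such that
$F\eta:F\to FM$ has a left inverse, then $F$ is $\DD$-determined.
\end{lemma}

\begin{proof}
Put $G=yF$ and $u=u_G$, and let $r$ be a left inverse of $G\eta$. By naturality
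the square
\begin{equation}
\begin{tikzcd}[column sep=15mm]
G \ar[r,"G\eta"] \ar[d,"u"'] & GM \ar[d,"uM"] \\
LG \ar[r,"(LG)\eta"] & (LG)M
\end{tikzcd}
\end{equation}
commutes. Since $M$ takes values in $\DD$, the map $uM$ is an equivalence.
Therefore $r\circ(uM)^{-1}\circ(LG)\eta$ is a left inverse of $u$. So $G$ is a
retract of the $\DD$-determined functor $LG$, and \eqref{eq:closure} applies.
\end{proof}

\subsection{Codensity \texorpdfstring{$\infty$}{infinity}-monads as coaugmented
functors}

\begin{definition}\label{def:codensity}
A coaugmented functor $\theta:\Id\to T$ is a \emph{codensity $\infty$-monad} of
$\DD$ if it is $\DD$-preserving and $T$ is $\DD$-determined. In other words, $T$ is
the right Kan extension of $\iota$, with $T|_\DD$ identified with $\iota$ by means
of $\theta$. We then write $T=T_\DD$.
\end{definition}

\begin{remark}
In \cite{FI25} one asks for equalities $T|_\DD=\iota$ and $\theta|_\DD=\id_\iota$.
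This can always be arranged. Restriction to $\DD$ is an isofibration
\cite[Prop.~2.2.5]{Land}, so $\theta|_\DD$ lifts to an equivalence $e:T'\to T$ with
$T'|_\DD=\iota$. Equivalences are cartesian edges \cite[Prop.~2.4.1.5]{HTT}, so
$\theta\simeq e\circ\theta'$ for some $\theta':\Id\to T'$ lying over $\id_\iota$.
\end{remark}

The next statement shows in particular that $T_\DD$ is unique when it exists.

\begin{proposition}\label{prop:terminal}
A codensity $\infty$-monad $(T,\theta)$ of $\DD$ is terminal among
$\DD$-preserving coaugmented functors.
\end{proposition}

\begin{proof}
Let $\alpha:\Id\to F$ be $\DD$-preserving. The space of maps
$(F,\alpha)\to(T,\theta)$ is the homotopy fiber of
$\alpha^*:\map(F,T)\to\map(\Id,T)$ over $\theta$. By \eqref{eq:restriction}, we may
replace $\alpha^*$ with $\map(F|_\DD,T|_\DD)\to\map(\iota,T|_\DD)$. This map is an
equivalence because $\alpha|_\DD$ is one.
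\end{proof}

\section{\bf Completion of an \texorpdfstring{$\infty$}{infinity}-monad}

In this section we prove the main theorem (Theorem~\ref{th:main}) and apply it to
the Bousfield-Kan completion (Theorem~\ref{th:BK}).

\subsection{Definitions}

As in \cite{RV,FI25}, an \emph{$\infty$-monad} on $\CC$ is a map of simplicial
monoids $\MM:\Ner(\Delta_+)\to\End(\CC)$. Put $M=\MM([0])$, so that
$\MM([n])=M^{n+1}$. The maps $[-1]\to[0]$ and $[1]\to[0]$ give $\eta:\Id\to M$ and
$\mu:M^2\to M$, and the relations in $\Delta_+$ give $\mu\circ M\eta\simeq\id_M$.
Evaluating $\MM$ at an object $c$ gives a coaugmented cosimplicial object
$\MM_c:\Ner(\Delta_+)\to\CC$.

Suppose that $\CC$ has totalizations, that is, limits indexed by $\Ner(\Delta)$.
The \emph{$\MM$-completion} is
\begin{equation}
\widehat\MM=\Tot\big([n]\mapsto M^{n+1}\big).
\end{equation}
This limit is computed objectwise \cite[Cor.~5.1.2.3]{HTT}. The cone $\MM$ induces
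a coaugmentation $\hat\eta:\Id\to\widehat\MM$, and $\hat\eta_c$ is an equivalence
exactly when $\MM_c$ is a limit cone.

A functor $\Ner(\Delta_+)\to\CC$ is \emph{split} if it factors through the nerve of
$-\star[0]:\Delta_+\to\Dmax$. We use the standard fact that a split functor is a
limit cone (the dual of \cite[Lemma~6.1.3.16]{HTT}).

Let $\II(\MM)$ be the full subcategory of objects of the form $M(c)$, and let
$\RR(\MM)$ be the full subcategory of their retracts.

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\MM$ be an $\infty$-monad on an $\infty$-category $\CC$ with totalizations,
and let $\DD$ be a full subcategory with $\II(\MM)\subseteq\DD\subseteq\RR(\MM)$.
Then $(\widehat\MM,\hat\eta)$ is a codensity $\infty$-monad of $\DD$.
\end{theorem}

\begin{proof}
We check the two conditions of Definition~\ref{def:codensity}.

\emph{$\widehat\MM$ is $\DD$-determined.} For $n\geq0$, the map $M^{n+1}\eta$ has
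the left inverse $M^n\mu$. So $M^{n+1}$ is $\DD$-determined by
Lemma~\ref{lem:retract}, and the limit $\widehat\MM$ is $\DD$-determined by
\eqref{eq:closure}.

\emph{$\widehat\MM$ is $\DD$-preserving.} Since $\MM$ is multiplicative, we have
$\MM_{M(c)}=\MM_c\circ(-\star[0])$. Thus $\MM_{M(c)}$ is split, and
$\hat\eta_{M(c)}$ is an equivalence. Every $d\in\DD$ is a retract of some $M(c)$.
Then $\hat\eta_d$ is a retract of $\hat\eta_{M(c)}$, so it is an equivalence too.
\end{proof}

An \emph{$\MM$-algebra structure} on $x$ is a functor $A:\Ner(\Dmax)\to\CC$ with
$A([0])=x$ and $A(\sigma\star\tau)=\MM(\sigma)(A(\tau))$ for all simplices $\sigma$
of $\Ner(\Delta_+)$ and $\tau$ of $\Ner(\Dmax)$ of the same dimension. Let
$\AA(\MM)$ be the full subcategory of objects admitting such a structure, and let
$\SS(\MM)$ be that of objects $x$ for which $\MM_x$ is split.

\begin{corollary}\label{cor:algebras}
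If $\CC$ has totalizations, then $\widehat\MM$ is a codensity $\infty$-monad of
each of $\II(\MM)$, $\AA(\MM)$, $\SS(\MM)$ and $\RR(\MM)$.
\end{corollary}

\begin{proof}
It suffices to show that
$\II(\MM)\subseteq\AA(\MM)\subseteq\SS(\MM)\subseteq\RR(\MM)$. The restriction of
$\MM_c$ to $\Ner(\Dmax)$ is an algebra structure on $M(c)$. An algebra structure
$A$ on $x$ satisfies $\MM_x=A\circ(-\star[0])$. Finally, if
$\MM_x=X\circ(-\star[0])$, then $x=X([0])$ is a retract of $M(x)=X([1])$, because
$[0]$ is a retract of $[1]$ in $\Dmax$.
\end{proof}

\subsection{The Bousfield-Kan completion}

Let $R$ be a nonzero commutative ring. For a set $X$, let $\Ra X$ be the set of
finite formal sums $\sum r_x x$ with $r_x\in R$ and $\sum r_x=1$. This is a monad,
with unit $x\mapsto1\cdot x$ and with multiplication given by expanding sums of
sums. We apply it degreewise to simplicial sets. We have $\Ra\emptyset=\emptyset$,
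and a vertex $x_0$ of $X$ identifies $\Ra X$ with the simplicial $R$-module
$R[X]/R[x_0]$. In particular, $\Ra X$ is always a Kan complex.

The maps $K\times\Ra X\to\Ra(K\times X)$, $(k,\sum r_xx)\mapsto\sum r_x(k,x)$, make
$\Ra$ a simplicial monad. So $\Delta_+$ acts strictly on the simplicial category
$\Kan$ of Kan complexes. The homotopy coherent nerve preserves products, and turns
this action into an $\infty$-monad $\MM^R$ on $\Spc=\Ner(\Kan)$. The Bousfield-Kan
completion $R_\infty$ is the $\MM^R$-completion.

The original point-set definition gives the same coaugmented functor, for the
usual reasons. The cosimplicial space $\Ra^{\bullet+1}X$ is fibrant
\cite[\S X.4.9]{BK}, so the natural map from its point-set totalization to its
homotopy limit is a weak equivalence \cite[\S XI.4.4]{BK}. Objectwise homotopy
limits of simplicial functors compute limits in the $\infty$-category of functors
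\cite[Th.~4.2.4.1, Prop.~4.2.4.4]{HTT}.

\begin{theorem}\label{th:BK}
The coaugmented functor $R_\infty:\Spc\to\Spc$ is a codensity $\infty$-monad of
$\KK(R)$. Likewise, $R_\infty:\Spc_*\to\Spc_*$ is a codensity $\infty$-monad of the
full subcategory of pointed spaces whose underlying space is in $\KK(R)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, we need the inclusions
$\II(\MM^R)\subseteq\KK(R)\subseteq\RR(\MM^R)$. A simplicial $R$-module $V$ is
homotopy equivalent to $\prod_nK(\pi_nV,n)$ \cite[Prop.~III.2.20]{GJ}, and each
$\pi_nV$ is an $R$-module. This gives the first inclusion.

For the second, note that $\emptyset=\Ra\emptyset$. The space $\prod_nK(A_n,n)$ is
equivalent to the simplicial $R$-module $V$ that corresponds under Dold-Kan to the
complex $A_*$ with zero differential. Evaluating formal sums in $V$ defines a left
inverse $\Ra V\to V$ of the unit.

Since $\Ra(*)=*$, the monad $\Ra$ also acts on pointed Kan complexes. The same
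proof applies, because a left inverse of the unit preserves any base point.
\end{proof}

For $R=0$ the space $\Ra\emptyset$ is a point, and the empty space has to be
removed from $\KK(R)$. The proof is otherwise unchanged.

\section{\bf Terminal \texorpdfstring{$\infty$}{infinity}-monads}
\label{sec:terminal}

So far $T_\DD$ has only been a coaugmented functor. In this section we construct
its $\infty$-monad structure and prove the corresponding universal property
(Corollary~\ref{cor:terminal}). Both follow from a statement about monoids
(Theorem~\ref{th:monoid}).

\subsection{\texorpdfstring{$\infty$}{infinity}-monoids}

Let $\EE$ be a \emph{strict monoidal $\infty$-category}, that is, a simplicial
monoid that is a quasi-category, and let $\one$ be its unit. The
\emph{$\infty$-monoids} in $\EE$ form a simplicial set $\mon_\infty(\EE)$, whose
$m$-simplices are the maps of simplicial monoids
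$\Ner(\Delta_+)\to\EE^{\Delta^m}$. The fat slice
$\EE^{\one/}\subseteq\EE^{\Delta^1}$, the fiber over $\one$ of evaluation at $0$, is
again a strict monoidal $\infty$-category. Restriction to the edge
$\varepsilon:[-1]\to[0]$ defines
\begin{equation}
U:\mon_\infty(\EE)\longrightarrow\EE^{\one/}.
\end{equation}

Call a simplex $[k_0]\to\dots\to[k_n]$ of $\Ner(\Delta_+)$ an \emph{atom} if
$k_n=0$. Taking the preimages of the points of $[k_n]$ writes every simplex
uniquely as a join of atoms. So the monoid $\Ner(\Delta_+)_n$ is free on the
$n$-dimensional atoms. Moreover, a degeneracy of $\sigma$ is an atom if and only if
$\sigma$ is one.

Hence a map of simplicial monoids $f:\Ner(\Delta_+)\to Q$ can be built by induction
on dimension. Given $f$ in dimensions less than $n$, choose for each nondegenerate
$n$-dimensional atom $\sigma$ a simplex of $Q$ with boundary $f(\partial\sigma)$.
The values on degenerate atoms are forced, and we extend multiplicatively. The
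result commutes with faces and degeneracies, since these are homomorphisms and it
commutes with them on generators.

For example, filling an inner horn $\Lambda^m_i\to\mon_\infty(\EE)$ reduces in this
way to extending maps into $\EE$ along
$\partial\Delta^n\times\Delta^m\cup\Delta^n\times\Lambda^m_i\subseteq
\Delta^n\times\Delta^m$. These inclusions are inner anodyne
\cite[Cor.~2.3.2.4]{HTT}, so $\mon_\infty(\EE)$ is an $\infty$-category.

Recall that an object $t$ is terminal if and only if every map from
$\partial\Delta^k$, $k\geq1$, with last vertex $t$ extends to $\Delta^k$
\cite[\S 1.2.12]{HTT}. We say that a map of simplicial sets $X\to Y$ \emph{lifts
at} a vertex $v$ of $Y$ if, for all $m\geq0$, every strictly commutative square
\begin{equation}
\begin{tikzcd}
\partial\Delta^m \ar[r] \ar[d,hook] & X \ar[d] \\
\Delta^m \ar[r] \ar[ru,dashed] & Y
\end{tikzcd}
\end{equation}
whose bottom arrow sends $m$ to $v$ has a diagonal filler.

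\begin{lemma}\label{lem:cells}
Let $\PP$ be a strict monoidal $\infty$-category with a terminal object $t$. Then
$U:\mon_\infty(\PP)\to\PP^{\one/}$ lifts at every edge $\one\to t$.
\end{lemma}

\begin{proof}
We need a map of simplicial monoids $f:\Ner(\Delta_+)\to\PP^{\Delta^m}$ with a
prescribed composite to $\PP^{\partial\Delta^m}$ and compatible prescribed values on
the atoms $[0]$ and $\varepsilon$. We build it by induction as above. Any other
nondegenerate atom $\sigma$ has dimension $n\geq1$, and choosing $f(\sigma)$ means
extending a given map
\begin{equation}
\partial\Delta^n\times\Delta^m\ \cup\ \Delta^n\times\partial\Delta^m
\longrightarrow\PP
\end{equation}
to $\Delta^n\times\Delta^m$. Since $\sigma$ ends at $[0]$, this map sends the vertex
$(n,m)$ to $t$. The missing nondegenerate simplices are those that project onto
both factors. They have positive dimension and end at $(n,m)$, so they can be
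filled in order of increasing dimension.
\end{proof}

\subsection{Terminal coaugmented objects}

The case $\PP=\EE^{\one/}$ of the next theorem is the main result of
\cite[\S 3.2]{FI25}.

\begin{theorem}\label{th:monoid}
Let $\EE$ be a strict monoidal $\infty$-category, and let $\PP\subseteq\EE^{\one/}$
be a full subcategory that contains $\id_\one$ and is closed under the monoidal
product. If $t$ is a terminal object of $\PP$, then the fiber $U^{-1}(t)$ is a
contractible Kan complex, and its vertices are terminal in $U^{-1}(\PP)$.
\end{theorem}

\begin{proof}
Note that $\PP$ is a strict monoidal $\infty$-category, and that evaluation at $1$
is a map of simplicial monoids $\pi:\PP\to\EE$. We construct a strictly commutative
diagram
\begin{equation}\label{eq:retract}
\begin{tikzcd}
U^{-1}(\PP) \ar[r,"s"] \ar[d,"U"'] &
\mon_\infty(\PP) \ar[r,"\pi_*"] \ar[d,"U"] &
\mon_\infty(\EE) \ar[d,"U"] \\
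\PP \ar[r,"\kappa"] & \PP^{\one/} \ar[r,"\pi_*"] & \EE^{\one/}
\end{tikzcd}
\end{equation}
in which both horizontal composites are the inclusions.

Let $h:\Delta^1\times\Ner(\Delta_+)\to\Ner(\Delta_+)$ be the unique natural
transformation from the constant functor $[-1]$ to the identity. It is
multiplicative in the second variable. Define
\begin{equation}
s(f)(\sigma)(b)=f(h(b,\sigma)),\qquad \kappa(g)(a)(b)=g(\min(a,b)).
\end{equation}
Here $f$ and $g$ are simplices of $U^{-1}(\PP)$ and $\PP$, the variable $\sigma$ runs
over $\Ner(\Delta_+)$, and $a,b$ run over $\Delta^1$, with $b$ the coordinate of
$\PP\subseteq\EE^{\Delta^1}$. For $b=0$ both formulas give $\one$, so $s(f)$ and
$\kappa(g)$ take values in $\EE^{\one/}$. These values lie in the full subcategory
$\PP$, because $s(f)([n])=U(f)^{n+1}$, while $\kappa(g)$ is an arrow from $\id_\one$
to $g$. Setting $b=1$ gives $\pi_*s(f)=f$ and $\pi_*\kappa(g)=g$. The left square
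commutes because $h(b,\varepsilon(a))=\varepsilon(\min(a,b))$, and the right square
commutes by the naturality of $U$.

By Lemma~\ref{lem:cells}, the middle vertical map lifts at the edge
$\kappa(t):\id_\one\to t$. Hence the left vertical map lifts at $t$: transport a
lifting problem by $s$ and $\kappa$, solve it, and apply $\pi_*$. The solution lies
over a simplex of $\PP$, so it belongs to $U^{-1}(\PP)$.

Taking $\Delta^m\to\PP$ to be constant at $t$, we see that $U^{-1}(t)\to\Delta^0$ is
a trivial fibration. Now let $m\geq1$, and consider a map
$\partial\Delta^m\to U^{-1}(\PP)$ whose last vertex lies over $t$. Its image in
$\PP$ extends to $\Delta^m$ because $t$ is terminal, and this extension lifts. So
every vertex of $U^{-1}(t)$ is terminal.
\end{proof}

\subsection{The monad structure on \texorpdfstring{$T_\DD$}{TD}}

\begin{corollary}\label{cor:terminal}
Let $(T,\theta)$ be a codensity $\infty$-monad of $\DD\subseteq\CC$. The
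$\infty$-monads with underlying coaugmented functor $(T,\theta)$ form a contractible
Kan complex, and each of them is terminal among $\DD$-preserving $\infty$-monads.
\end{corollary}

\begin{proof}
Take $\EE=\End(\CC)$, and let $\PP$ consist of the $\DD$-preserving coaugmented
functors. It contains the identity. For $(F,\alpha)$ and $(G,\beta)$ in $\PP$ and
$d\in\DD$, the coaugmentation of $FG$ at $d$ is $\alpha_{G(d)}\circ\beta_d$. This is
an equivalence, since $\beta_d$ is one and hence $G(d)\simeq d$. So $\PP$ is closed
under the product. By Proposition~\ref{prop:terminal}, $(T,\theta)$ is terminal in
$\PP$, and Theorem~\ref{th:monoid} applies.
\end{proof}

Combining Theorem~\ref{th:BK}, Proposition~\ref{prop:terminal} and
Corollary~\ref{cor:terminal}, we obtain the characterization of the Bousfield-Kan
completion given in \cite{FI25}.

\begin{corollary}
The functor $R_\infty$ is terminal among $\KK(R)$-preserving coaugmented functors.
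Its coaugmentation extends to an $\infty$-monad structure in an essentially unique
way, and with this structure it is terminal among $\KK(R)$-preserving
$\infty$-monads. \qed
\end{corollary}

\end{document}
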